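\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}[1][Proof]{\par\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\par\medskip}
\DeclareMathOperator{\mes}{mes}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\Span}{Span}
\newcommand{\dd}{\mathsf{d}}

\begin{document}

\title{\textbf{Asymptotic Analysis of the Periodic Schr\"odinger Operator with $O(d^{6/5}\log d)$ Derivatives of the Potential}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove asymptotic formulas for the Bloch eigenvalues and Bloch functions of $-\Delta+q(x)$ in $\mathbb{R}^d$, for any lattice of periods, on a set of quasimomenta of asymptotically full measure. The potential needs only $O(d^{6/5}\log d)$ derivatives, whereas Veliev's theorem requires a number of order $d\,3^d$. For all energies outside a set of finite measure, the isoenergetic surface contains a part whose area is asymptotically that of the free sphere. With $O(d^2)$ derivatives this holds at every high energy.
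\end{abstract}

\section{Introduction}

We study the high energy Bloch waves of the operator
\begin{equation}
L(q)=-\Delta+q(x),\quad x\in\mathbb{R}^d,\quad d\geq2 .
\end{equation}
The potential is real, is periodic with respect to an arbitrary lattice $\Omega$, and belongs to the Sobolev space $W_2^s(F)$ on the torus $F=\mathbb{R}^d/\Omega$, where
\begin{equation}\label{s1}
s\geq s_1(d)=\min\{16d^2+35d,\ \ 2^{18}d^{6/5}\log_2d\}.
\end{equation}
We normalize the measure on $F$ and subtract from $q$ its mean value. Let $\Gamma$ be the dual lattice and $F^*=\mathbb{R}^d/\Gamma$. For $t\in F^*$ let $L_t(q)$ be the operator (1) acting on functions that are multiplied by $e^{i(t,y)}$ under translation by $y\in\Omega$. The eigenfunctions of $L_t(0)$ are the plane waves $e^{i(\xi,x)}$, $\xi\in t+\Gamma$, with eigenvalues $|\xi|^2$.

Veliev \cite{V1} (see also \cite{V2}) proved that for most large $\xi$ the eigenvalue $|\xi|^2$ turns into a simple eigenvalue of $L_t(q)$ whose eigenfunction is close to $e^{i(\xi,x)}$. He gave asymptotic formulas for both and estimated the area of the isoenergetic surfaces. His hypothesis is
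\[
s\geq s_0(d)=\tfrac{3d-1}{2}(3^d+d+2)+\tfrac14d\,3^d+d+6 ,
\]
and we know of no weaker published hypothesis for these statements in arbitrary dimension. Our aim is to replace $s_0$ by $s_1$. We have $s_1(d)<s_0(d)$ for every $d\geq4$. The second entry in \eqref{s1} gives the order of growth and is the main point of the paper. Its constant has not been optimized, and it is the smaller entry only for very large $d$.

Let $\rho$ be a large parameter and $p=s-d$. We construct a subset $B$ of the shell $\rho/2\leq|\xi|\leq2\rho$, called as in \cite{V1} the simple set, with the following properties.

(I) If $\xi\in B$ and $t=\xi \bmod\Gamma$, then $L_t(q)$ has a simple eigenvalue $\Lambda(\xi)$ and a corresponding eigenfunction $\Psi_\xi$ such that
\begin{align}
\Lambda(\xi)&=|\xi|^2+F_k(\xi)+O(\rho^{-(k+1)/2}),\label{ev}\\
\Psi_\xi(x)&=e^{i(\xi,x)}+\sum_{\gamma\neq0}\Phi_k(\gamma)e^{i(\xi+\gamma,x)}+O(\rho^{-(k+1)/2})\quad\text{in }L_2\label{ef}
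\end{align}
for all integers $0\leq k\leq\frac{p}{4d}-1$. Here $F_0=0$, $\Phi_0=0$, and $F_k,\Phi_k$ are the explicit finite sums defined in \eqref{rec} (Theorem 3).

(II) The set $B$ fills a proportion $1-O(\rho^{-1/4})$ of the shell (Theorem 4(a)).

(III) For all large $\lambda$ outside a set of finite Lebesgue measure, the isoenergetic (Fermi) surface $I_\lambda=\{t\in F^*:\lambda\in\spec L_t(q)\}$ satisfies
\begin{equation}\label{area}
\mes I_\lambda\geq(1-O(\lambda^{-1/8}))\mes\{\xi:|\xi|^2=\lambda\}.
\end{equation}
If $d\geq3$ and $s\geq16d^2+35d$, this holds for all large $\lambda$ (Theorem 4(b),(c)).

The exponents in these remainders do not depend on $d$. In \cite{V1} the role of $\rho^{-1/4}$ is played by $\rho^{-1/(3^d+d+2)}$.

The difficulty is the following. Put $\ell=\rho^{1/(4d)}$. A typical $\xi$ is far from the diffraction hyperplanes of the vectors $|\gamma|\leq\ell$. This gives an approximate eigenfunction with error $\ell^{-p}$, which is below the mean level spacing $\rho^{2-d}$ only if $s$ is at least of order $d^2$. For smaller $s$ one has to deal with the resonances among the points $\xi+\gamma$ in a much larger ball around $\xi$. We do so in two steps.

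Step 1 (Section 2). We group the resonant points into clusters of increasing levels and eliminate them level by level. If no cluster is large, the resolvent decays in momentum space.

Step 2 (Section 4). We show that large clusters are rare. Either a cluster contains many resonances which impose independent conditions on $\xi$, or it lies in an affine subspace spanned by a few short lattice vectors. In the second case the curvature of the sphere confines it.

Apart from constants and logarithms, the exponent $6/5$ arises as follows. Clusters of dimension $m$ have at most $\ell^{m^2}$ points, which is harmless if $m^2\leq s$. Larger clusters can be excluded from a ball of radius $N=\ell^{sm/d}$. The resulting error $N^{-s}$ is less than $\rho^{-d}$ if $s^2m\geq d^3$.

The division into non-resonance and resonance domains, the simple set and the form of the statements (I)--(III) are due to Veliev; see \cite{V1} for his earlier papers. For $d=2,3$, Bloch functions were studied by Feldman, Kn\"orrer and Trubowitz \cite{FKT} and by Karpeshina \cite{K}, who admits singular potentials; we claim nothing new in these dimensions. For smooth potentials in any dimension, asymptotics of all large eigenvalues were obtained by Parnovski \cite{P} and by Bambusi, Langella and Montalto \cite{BLM}.

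Step 1 is a version of the multiscale analysis of Fr\"ohlich and Spencer \cite{FS}. Iterated Schur complements, and distances in which resonant blocks are contracted, appear in the work of Imbrie and Mavi \cite{I,IM}. Karpeshina, Parnovski and Shterenberg \cite{KPS} follow an eigenvalue through growing boxes in momentum space, as we do in Section 3, for quasi-periodic trigonometric polynomials. Confinement by curvature goes back to Nekhoroshev \cite{N} and to Bourgain's cluster lemma \cite{B} (see \cite{BM} for arbitrary lattices). The new ingredient is the exploration of clusters in Estimations 1--3, which weighs confinement against independence on all levels at once.

Inequality \eqref{area} for all large $\lambda$ implies that the spectrum has finitely many gaps. This is the Bethe--Sommerfeld conjecture, proved for smooth potentials in every dimension in \cite{V1,P}, where its history can be found. We claim no record for that corollary taken alone. Two questions are left open. We do not remove the exceptional energies in (III) for $s<16d^2+35d$, and we do not know whether $O(d)$ derivatives suffice for (I) and (II).

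We close the introduction with notation and the choice of parameters. Positive constants $C,c$ may depend on $d,\Omega,s$ and the norm of $q$, but not on $\rho$, and $\rho$ is always sufficiently large. We write $\mes$ for Lebesgue or surface measure and $|K|$ for the number of points of $K$. Every parallelepiped spanned by linearly independent vectors of $\Gamma$ has volume at least $c_0=c_0(\Gamma)>0$, since Gram determinants in $\mathbb{Z}^d$ are integers.

If $s\geq16d^2+35d$, put $J=0$. Otherwise \eqref{s1} forces $d>2^{15}$, and we put
\[
\eta=2^{15}d^{6/5},\qquad\kappa=\frac{\eta}{8d},\qquad b_j=2^{j-2},
\]
and let $J$ be the least positive integer with $Jb_J\geq2^{-21}d^{3/5}$. Then
\begin{equation}\label{par0}
4J\eta\leq p,\quad\kappa b_Jp\geq256d^2,\quad2^{14}J^2d\leq\eta,\quad2^{26}Jb_J^2\leq\eta,\quad\kappa b_J\leq d .
\end{equation}
The first inequality holds because $J\leq\log_2d$, and it implies the second. For $J=1$ the other three follow from $d>2^{15}$. For $J\geq2$ they follow from the minimality of $J$, which gives $Jb_J<2^{-19}d^{3/5}$ and hence $J^2\leq2^{6+J/3}\leq d^{1/5}$.

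For $1\leq n\leq J$ put
\[
\delta_n=\ell^{-\eta b_n},\quad N_n=\ell^{\kappa b_n},\quad\varepsilon_n=N_n^{-p/4},\quad\theta_n=\delta_n^{1/2}.
\]
When $n$ is fixed we also write $m=256b_n$, $R=\ell^{2mJ}$, $M=R^{2m}$. Comparing exponents, we get from \eqref{par0}
\begin{equation}\label{par1}
\begin{gathered}
R^4\leq N_n\leq\rho^{1/4},\qquad N_n^d=\delta_n^{-1/8},\qquad\delta_n^{-2}\leq N_n^{p/8},\qquad N_J^{p/8}\geq\rho^{8d},\\
\delta_1\leq\rho^{-16},\qquad M^5\leq\delta_1^{-1/16},\qquad R^{2Jd}\ell^{(d+1)m}\leq\delta_n^{-1}.
\end{gathered}
\end{equation}
For every $J\geq0$ put
\[
N_0=\ell,\quad\varepsilon_0=\ell^{-p},\quad N_{J+1}=\rho^2,\quad\theta_{J+1}=\rho^{-2d-4}N_J^{-d},
\]
and $K_n=\{\gamma\in\Gamma:|\gamma|\leq N_n\}$. By \eqref{par0} and \eqref{par1}, or by $p\geq16d^2+34d$ if $J=0$, we have for $1\leq n\leq J+1$
\begin{equation}\label{par2}
\varepsilon_{n-1}\leq\theta_n^2,\qquad\varepsilon_{n-1}\leq\varepsilon_0\leq\rho^{-8},\qquad\theta_n|K_{n-1}||K_n|\leq C\rho^{-4}.
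\end{equation}

\section{Asymptotic Formulae for Eigenvalues}

In the basis $e^{i(\xi+\gamma,x)}$, $\gamma\in\Gamma$, the operator $L_t(q)-|\xi|^2$ is the matrix
\[
H(\xi)=D(\xi)+V
\]
on $l_2(\Gamma)$. Here $D$ is diagonal with entries $D_\gamma(\xi)=2(\xi,\gamma)+|\gamma|^2$, and $V(\gamma,\gamma')=q_{\gamma-\gamma'}$, where $q_\gamma$ are the Fourier coefficients of $q$. Thus $H(\xi+\tau)=H(\xi)+Z_\tau$, where $Z_\tau$ is diagonal with entries $2(\tau,\gamma)$. We denote the basis vectors by $e_\gamma$ and the $l_2$ norm by $\|\cdot\|$. For $K\subset\Gamma$ let $P_K$ be the projection onto $l_2(K)$, let $H_K$ be the compression of $H$ to $l_2(K)$, and let $K'=K\setminus\{0\}$. Put $|u|_\sigma=\sum|u(\gamma)|(1+|\gamma|)^\sigma$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{q}
\sum_\gamma|q_\gamma|(1+|\gamma|)^p\leq C ,
\end{equation}
so $V$ is bounded on $l_2$ and in each norm $|\cdot|_\sigma$ with $0\leq\sigma\leq p$.

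Let $\Theta$ be the set of unit vectors $\omega$ with $|(\omega,\gamma)|\geq10\rho^{-1/2}$ for all $\gamma\in K_0'$. The non-resonance domain is
\[
U=\{r\omega:\ \rho/2\leq r\leq2\rho,\ \omega\in\Theta\}.
\]
The complement of $\Theta$ in the unit sphere has measure $O(\ell^d\rho^{-1/2})=O(\rho^{-1/4})$. Let $U^*$ be the neighbourhood of $U$ of radius $\rho^{1/2}/(4\ell)\geq\rho^{3/8}/4$. Then
\begin{equation}\label{sep}
|D_\gamma(\xi)|\geq9\rho^{1/2}\qquad(\xi\in U^*,\ \gamma\in K_0').
\end{equation}
For $\xi\in U^*$ and $\Phi\in l_2(K_0')$ put
\[
\mathcal{T}\Phi=-D^{-1}P_{K_0'}\bigl(Ve_0+V\Phi-(V\Phi,e_0)\Phi\bigr),
\]
and define
\begin{equation}\label{rec}
\Phi_0=0,\qquad\Phi_k=\mathcal{T}\Phi_{k-1},\qquad F_k=(V\Phi_k,e_0).
\end{equation}
For example,
\[
\Phi_1=\sum_{\gamma\in K_0'}\frac{q_\gamma e_\gamma}{|\xi|^2-|\xi+\gamma|^2},\qquad
F_1=\sum_{\gamma\in K_0'}\frac{|q_\gamma|^2}{|\xi|^2-|\xi+\gamma|^2}.
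\]
The first theorem is the usual non-resonant perturbation theory.

\begin{theorem}
Let $\xi\in U^*$. The matrix $H_{K_0}(\xi)$ has exactly one eigenvalue $z_0(\xi)$ in $[-\rho^{1/2},\rho^{1/2}]$. It is simple and has an eigenvector $u_0$ with $u_0(0)=1$. For every fixed $k\geq0$,
\begin{gather}
|z_0-F_k|+|u_0-e_0-\Phi_k|_p=O(\rho^{-(k+1)/2}),\qquad\nabla z_0=O(\rho^{-1}),\label{z0}\\
\|(H-z_0)u_0\|\leq C\varepsilon_0 .\label{res0}
\end{gather}
In particular $L_t(q)$ has an eigenvalue $|\xi|^2+F_k+O(\rho^{-(k+1)/2}+\varepsilon_0)$.
\end{theorem}

\begin{proof}
The first assertion, with multiplicity, follows from \eqref{sep}, $D_0=0$ and $\|V\|\leq C$. By \eqref{q} and \eqref{sep}, $\mathcal{T}$ maps the unit ball of the norm $|\cdot|_p$ into the ball of radius $C\rho^{-1/2}$ and has Lipschitz constant $C\rho^{-1/2}$ there. Its fixed point $\Phi$ therefore satisfies $|\Phi-\Phi_k|_p=O(\rho^{-(k+1)/2})$. Since $q_0=0$, the equation $\Phi=\mathcal{T}\Phi$ says that $u_0=e_0+\Phi$ is an eigenvector of $H_{K_0}$ with eigenvalue $(V\Phi,e_0)$, which must be $z_0$. Moreover $\nabla z_0=2\|u_0\|^{-2}\sum\gamma|\Phi(\gamma)|^2$. This proves \eqref{z0}. Finally, $(H-z_0)u_0=(I-P_{K_0})Vu_0$ has norm at most $\ell^{-p}|Vu_0|_p$.
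\end{proof}

We now turn to the resonances in the larger balls. Let $K\subset\Gamma$ be finite, $S\subset K$, $z\in\mathbb{R}$, and suppose that $H_{K\setminus S}-z$ is invertible. Put
\begin{equation}\label{schur}
G=(H_{K\setminus S}-z)^{-1},\qquad Y=-GVP_S,\qquad h=(D-z)P_S+P_SV(P_S+Y).
\end{equation}
Such matrices are extended by zeros to $K\times K$ when necessary. The Schur complement $h$ is Hermitian, and
\begin{equation}\label{lift}
(H_K-z)(P_S+Y)=h .
\end{equation}

The rest of this section is needed only if $J\geq1$. Fix $1\leq n\leq J$, a number $z\in[-2,2]$, and a dyadic unit cube $Q$ meeting $U$. Let $K=K_n'$ and $\Delta_j=\ell^{2mj}$, so that $\Delta_j\leq R$ for $j\leq n$. The \emph{cubes of generation $j$} are the half-open dyadic subcubes of $Q$ of side $a_j$, where $a_0=1$ and $\delta_j/(2\rho)<a_j\leq\delta_j/\rho$ for $j\geq1$.

We construct sets $K\supset S_0\supset S_1\supset\dots\supset S_n$ and subsets of $S_{j-1}$ called clusters of level $j$. The set $S_j$ is constant on each cube of generation $j$, and the clusters of level $j$ are constant on each cube of generation $j-1$. The matrices \eqref{schur} for $S=S_j$ are denoted by $G_j,Y_j,h_j$; they exist by Lemma 1 below.

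A \emph{chain of level $j$} from $\gamma$ to $\gamma'$ is a sequence
\[
\gamma=\alpha_0',\ \alpha_1,\alpha_1',\ \dots,\ \alpha_{k-1},\alpha_{k-1}',\ \alpha_k=\gamma'
\]
in which each pair $\alpha_i,\alpha_i'$, $0<i<k$, lies in a cluster of one of the levels $2,\dots,j$. The vectors $v_i=\alpha_i-\alpha_{i-1}'$ are its \emph{hops}, and its \emph{length} is $\sum\log_\ell(1+|v_i|)$. Let $\dd_j(\gamma,\gamma')$ be the least length of such a chain. This is a pseudometric on $K$. We have $\dd_j\leq\dd_{j-1}$ and $\dd_0(\gamma,\gamma')=\dd_1(\gamma,\gamma')=\log_\ell(1+|\gamma-\gamma'|)$.

\emph{Stage $0$.} Let $S_0$ consist of those $\gamma\in K$ for which $|D_\gamma|\leq2\rho^{1/2}$ at the centre of $Q$. Since $D_{\gamma+v}(\xi)-D_\gamma(\xi)=D_v(\xi+\gamma)$ and $|\gamma|\leq\rho^{1/4}$, inequality \eqref{sep} shows that
\begin{equation}\label{apart}
|\gamma-\gamma'|>\ell\quad\text{for distinct }\gamma,\gamma'\in S_0 .
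\end{equation}

\emph{Stage $j$, $1\leq j\leq n$.} Suppose that stage $j-1$ has been carried out on a cube $Q'$ of generation $j-1$. Join two points of $S_{j-1}$ if their $\dd_{j-1}$-distance is at most $b_j$. The connected components are the \emph{clusters of level $j$}. If one of them has more than $M$ points or Euclidean diameter greater than $\Delta_j$, the construction \emph{breaks down} on $Q'$. Otherwise take any cube of generation $j$ in $Q'$. A cluster $X$ of level $j$ is \emph{resonant} on this cube if, at its centre, the $X\times X$ block of $h_{j-1}$ has an eigenvalue in $[-\delta_j,\delta_j]$. Let $S_j$ be the union of the resonant clusters.

By \eqref{apart}, clusters of level $1$ are single points. The distance $\dd_j$ vanishes on each cluster of level $j$. Hence a cluster of level $j+1$ is a union of resonant clusters of level $j$, and any two clusters are nested or disjoint. In a shortest chain we may therefore assume that hops between consecutive clusters are nonzero, and we always do. By \eqref{apart}, such a chain of length $\dd$ passes through at most $\dd+1$ clusters. So every point $\alpha$ of a shortest chain of level $j$ starting at $\gamma$, or of one of its clusters, satisfies
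\begin{equation}\label{chain}
1+|\alpha-\gamma|\leq\ell^{\dd}+(\dd+1)\Delta_j .
\end{equation}

Put $\sigma_j=p-2j\eta\geq p/2$. For a matrix $A$ let $\|A\|_j$ be the largest row or column sum of the numbers $|A(\gamma,\gamma')|\,\ell^{\sigma_j\dd_j(\gamma,\gamma')}$. This norm is submultiplicative, dominates the operator norm, and does not increase with $j$. By \eqref{q}, $\|V\|_j\leq C$.

\begin{lemma}
Suppose that stage $j$ has been carried out on a cube of generation $j$. Then $H_{K\setminus S_j}-z$ is invertible on this cube, and for all its points $\xi,\xi+\tau$,
\begin{gather}
\|Y_j\|_j\leq C\rho^{-1/2},\qquad\|G_j\|_j\leq\delta_j^{-2}\quad(\text{with }\delta_0=1),\label{YG}\\
\|h_j(\xi+\tau)-h_j(\xi)-Z_\tau P_{S_j}\|\leq C\rho^{-3/4}|\tau| .\label{lin}
\end{gather}
If $j\geq1$, then at every point of the cube the block of $h_{j-1}$ on each resonant cluster of level $j$ has an eigenvalue in $[-2\delta_j,2\delta_j]$, and
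\begin{equation}\label{sphere}
\bigl||\xi+\gamma|^2-|\xi+\gamma'|^2\bigr|\leq1\qquad(\gamma,\gamma'\in S_1).
\end{equation}
\end{lemma}

\begin{proof}
First we show that \eqref{YG} implies \eqref{lin}. Differentiate
\[
h_j=(P_{S_j}+Y_j)^*(H_K-z)(P_{S_j}+Y_j)
\]
in the direction $\tau$. The terms containing the derivative of $Y_j$ vanish by \eqref{lift}, because that derivative takes values in $l_2(K\setminus S_j)$. What remains is $Z_\tau P_{S_j}+Y_j^*Z_\tau Y_j$. Since $\|Z_\tau P_K\|\leq2\rho^{1/4}|\tau|$, we obtain \eqref{lin}.

For $j=0$ we have $|D_\gamma-z|\geq\rho^{1/2}$ on $Q$ if $\gamma\in K\setminus S_0$. The Neumann series gives $\|G_0\|_0\leq2\rho^{-1/2}$, and \eqref{YG} follows.

Let $j\geq1$ and assume the lemma for $j-1$. By \eqref{lin}, $h_{j-1}$ varies on a cube of generation $j$ by at most $C\rho^{1/4}a_j\leq\delta_j/2$. This proves the assertion about resonant clusters. It also shows that the blocks of the other clusters have inverses of operator norm at most $2/\delta_j$. Since $h_0(\gamma,\gamma)=D_\gamma-z+O(\rho^{-1/2})$, the case $j=1$ gives $|D_\gamma-z|\leq1/2$ on $S_1$, and hence \eqref{sphere}.

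Write $h_{j-1}=h^\circ+h^\times$, where $h^\circ$ consists of the blocks on the clusters of level $j$. The nonzero entries of $h^\times$ are entries of $V(P_{S_{j-1}}+Y_{j-1})$, and for them $\dd_{j-1}>b_j$. Therefore
\begin{equation}\label{cross}
\|h^\times\|_j\leq C\ell^{-2\eta b_j}=C\delta_j^2 .
\end{equation}
Let $E=S_{j-1}\setminus S_j$. As $\dd_j$ vanishes on clusters, the $E\times E$ block of $h^\circ$ has an inverse of $\|\cdot\|_j$-norm at most $2M/\delta_j\leq\delta_j^{-3/2}$. By \eqref{cross}, the $E\times E$ block of $h_{j-1}$ has an inverse $g$ with $\|g\|_j\leq2\delta_j^{-3/2}$. Block elimination now shows that $G_j$ exists and that, with $A=P_{S_{j-1}}+Y_{j-1}$,
\[
G_j=G_{j-1}+AgA^*,\qquad P_{S_j}+Y_j=A(P_{S_j}-gh^\times P_{S_j}).
\]
Since $\|gh^\times\|_j\leq C\delta_j^{1/2}\leq\rho^{-1/2}$, these identities give \eqref{YG}.
\end{proof}

We call $\xi\in U$ \emph{regular} if, for every $1\leq n\leq J$ and every $z\in\delta_n^3\mathbb{Z}\cap[-2,2]$, the construction does not break down on any cube containing $\xi$. If $J=0$, every point of $U$ is regular.

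\begin{theorem}
Let $\xi$ be regular, $1\leq n\leq J$ and $z'\in[-1,1]$. If $\dist(z',\spec H_{K_n'})\geq4\delta_n$, then for $f\in l_2(K_n')$
\begin{equation}\label{green}
|(H_{K_n'}-z')^{-1}f|_{p/2}\leq CN_n^{p/4}|f|_{p/2}.
\end{equation}
\end{theorem}

\begin{proof}
Use the construction for a point $z\in\delta_n^3\mathbb{Z}$ with $|z-z'|\leq\delta_n^3$. Suppose that there is a resonant cluster of level $n$. By Lemma 1 and \eqref{cross} it carries a unit vector $\phi$ with $\|h_{n-1}\phi\|\leq3\delta_n$. The vector $(P_{S_{n-1}}+Y_{n-1})\phi$ has norm at least $1$, so \eqref{lift} gives $\dist(z,\spec H_{K_n'})\leq3\delta_n$. This contradicts the hypothesis.

Thus $S_n=\emptyset$ and $G_n=(H_{K_n'}-z)^{-1}$. By \eqref{YG} and the Neumann series, $\|(H_{K_n'}-z')^{-1}\|_n\leq2\delta_n^{-2}$. By \eqref{chain}, $1+|\gamma-\gamma'|\leq2R\,\ell^{\dd_n(\gamma,\gamma')}$. Since $\sigma_n\geq p/2$, the left side of \eqref{green} is at most $CR^{p/2}\delta_n^{-2}|f|_{p/2}$. It remains to apply \eqref{par1}.
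\end{proof}

\section{Asymptotic Formulas for Bloch Functions}

For $\xi\in U$ and $1\leq n\leq J$ let $z_n$ be the eigenvalue of $H_{K_n}$ nearest to $z_{n-1}$ (the smaller one in case of a tie). The \emph{simple set} $B$ consists of the regular $\xi\in U$ which satisfy the simplicity conditions
\begin{equation}\label{simple}
\dist(z_{n-1},\spec H_{K_n'})\geq\theta_n,\qquad n=1,\dots,J+1 .
\end{equation}
We pass from one ball to the next by the following elementary lemma.

\begin{lemma}
Let $0\in K\subset\Gamma$ and $z\in\mathbb{R}$. Let $u\in l_2(K)$ have finite support, with $u(0)=1$, $\|u\|\leq2$ and $\|(H-z)u\|\leq\varepsilon$. Suppose that $\dist(z,\spec H_{K'})\geq\theta>2\varepsilon$. Then $H_K$ has exactly one eigenvalue $\tilde z$ in $(z-\theta,z+\theta)$. It is simple, $|\tilde z-z|\leq\varepsilon$, and it has the eigenvector
\[
\tilde u=e_0-(H_{K'}-\tilde z)^{-1}P_{K'}Ve_0,\qquad\|\tilde u-u\|\leq6\varepsilon/\theta .
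\]
\end{lemma}

\begin{proof}
Since $\|u\|\geq1$, there is an eigenvalue $\tilde z$ within $\varepsilon$ of $z$. A nonzero vector $w$ of the spectral subspace of $H_K$ for $(z-\theta,z+\theta)$ cannot vanish at $0$, for then $\|(H_{K'}-z)w\|<\theta\|w\|$. So this subspace is spanned by one vector $\tilde u$ with $\tilde u(0)=1$, and the eigenvalue equation gives the stated formula. Finally,
\[
(H_{K'}-\tilde z)(\tilde u-u)=-P_{K'}(H-\tilde z)u .
\]
The right side has norm at most $3\varepsilon$, and $\|(H_{K'}-\tilde z)^{-1}\|\leq2/\theta$.
\end{proof}

\begin{lemma}
Let $0\leq n\leq J$. Suppose that $\xi$ is regular and satisfies the first $n$ conditions \eqref{simple}. Then $H_{K_n}$ has an eigenvector $u_n$ with eigenvalue $z_n$ such that $u_n(0)=1$ and
\[
|z_n-z_0|\leq C\varepsilon_0,\qquad\|u_n-u_0\|\leq C\varepsilon_0^{1/2},\qquad\|(H-z_n)u_n\|\leq C\varepsilon_n .
\]
\end{lemma}

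\begin{proof}
For $n=0$ this is Theorem 1. Given the assertion for $n-1$, apply Lemma 2 to $K_n$, $z_{n-1}$, $u_{n-1}$ and $\theta_n$. Since $\varepsilon_{n-1}\leq\theta_n^2$, we get $|z_n-z_{n-1}|\leq C\varepsilon_{n-1}$ and $\|u_n-u_{n-1}\|\leq C\varepsilon_{n-1}^{1/2}$. Moreover $\dist(z_n,\spec H_{K_n'})\geq\theta_n/2\geq4\delta_n$. Theorem 2 and the formula for the eigenvector give $|u_n|_{p/2}\leq CN_n^{p/4}$. Hence
\[
\|(H-z_n)u_n\|=\|(I-P_{K_n})Vu_n\|\leq N_n^{-p/2}|Vu_n|_{p/2}\leq C\varepsilon_n ,
\]
which completes the induction.
\end{proof}

\begin{theorem}
Let $q\in W_2^s(F)$, $s\geq s_1(d)$, $\xi\in B$ and $t=\xi\bmod\Gamma$. Then $L_t(q)$ has a simple eigenvalue $\Lambda(\xi)$ with an eigenfunction $\Psi_\xi(x)=\sum u(\gamma)e^{i(\xi+\gamma,x)}$ such that $u(0)=1$ and
\begin{equation}\label{close}
\bigl|\Lambda(\xi)-|\xi|^2-z_0\bigr|\leq C\rho^{-p/(4d)},\qquad\|u-u_0\|\leq C\rho^{-p/(8d)} .
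\end{equation}
In particular \eqref{ev} and \eqref{ef} hold for $0\leq k\leq\frac{p}{4d}-1$.
\end{theorem}

\begin{proof}
We claim that $\dist(z_J,\spec H_{\Gamma'})\geq\theta_{J+1}/2$. Otherwise $H_{\Gamma'}$ has a unit eigenvector $\phi$ with eigenvalue $\nu$, where $|\nu-z_J|<\theta_{J+1}/2$. The bounded weight $w(\gamma)=\min(1+|\gamma|,\rho^2)^p$ satisfies $w(\gamma)\leq w(\gamma')(1+|\gamma-\gamma'|)^p$. Hence $\|wV\phi\|\leq C\|w\phi\|$ by \eqref{q}. For $|\gamma|\geq8\rho$ we have $D_\gamma-\nu\geq\rho^2$, so the eigenvalue equation gives
\[
\|w\phi\|\leq(9\rho)^p+C\rho^{-2}\|w\phi\| .
\]
Thus $\|w\phi\|\leq C\rho^p$, and the part of $\phi$ outside $K_{J+1}$ has norm at most $C\rho^{-p}$. Cutting it off, we find that $H_{K_{J+1}'}$ has an eigenvalue within $C\rho^{-p}=o(\theta_{J+1})$ of $\nu$. This contradicts the last condition \eqref{simple}.

Now apply Lemma 2 to $\Gamma$, $z_J$, $u_J$ and $\theta_{J+1}/2$. Together with Lemma 3 and \eqref{par2} it gives a simple eigenvalue satisfying \eqref{close}. Formulas \eqref{ev} and \eqref{ef} follow from \eqref{close} and \eqref{z0}.
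\end{proof}

\section{Simple Sets and Fermi Surfaces}

It remains to show that $B$ is large and contains large parts of the isoenergetic surfaces. Put $I_\lambda'=\{\xi\in B:\Lambda(\xi)=\lambda\}$. Reduction modulo $\Gamma$ maps $I_\lambda'$ into $I_\lambda$. It is injective, because the eigenfunction of a simple eigenvalue cannot be concentrated on two different plane waves. Hence $\mes I_\lambda\geq\mes I_\lambda'$.

\begin{theorem}
Let $q\in W_2^s(F)$, $s\geq s_1(d)$.

$(a)$ We have $\mes(U\setminus B)\leq C\rho^{d-4}$. Thus $B$ fills a proportion $1-O(\rho^{-1/4})$ of the shell $\rho/2\leq|\xi|\leq2\rho$.

$(b)$ Each set $I_\lambda'$ lies locally on real analytic hypersurfaces. There is a set $\mathcal{E}_\rho$ with $\mes\mathcal{E}_\rho\leq C\rho^{-7/4}$ such that for $\lambda\in[\rho^2,2\rho^2]\setminus\mathcal{E}_\rho$
\begin{equation}\label{area2}
\mes I_\lambda'\geq(1-C\rho^{-1/4})\mes\{\xi:|\xi|^2=\lambda\}.
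\end{equation}
Consequently \eqref{area} holds for all large $\lambda$ outside a set of finite measure.

$(c)$ If $d\geq3$ and $s\geq16d^2+35d$, then \eqref{area2} holds for every $\lambda\in[\rho^2,2\rho^2]$.
\end{theorem}

\begin{proof}
In Estimations 1--3 we show that the points of $U$ which are not regular have measure $O(\rho^{d-4})$. In Estimation 4 we prove the same bound for the regular points which violate \eqref{simple}. This gives $(a)$. Estimation 5 proves $(b)$; the last assertion of $(b)$ follows by taking $\rho^2=2^k$ and summing over $k$. Part $(c)$ is Estimation 6.
\end{proof}

In Estimations 1--3 we fix $n$, $z$ and $Q$ as in Section 2. A list of pairs $(X_k,X_k^*)$, $k=1,\dots,g$, of clusters of one level is called \emph{triangular} if there are linear subspaces $W_1\subset\dots\subset W_g$ of $\mathbb{R}^d$ with the following two properties:
\begin{itemize}
\item each of $X_k$ and $X_k^*$ lies in a coset of $W_k$, and the distance between these two cosets is at least $c_0\ell^{-m}$;
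\item for $k<g$, the union $X_k\cup X_k^*$ lies in one coset of $W_{k+1}$.
\end{itemize}

\medskip
ESTIMATION 1. Let $Q'$ be a cube of generation $j-1$ on which stage $j$ is carried out, and fix a triangular list of $g\geq1$ pairs of its clusters of level $j$. We prove that
\begin{equation}\label{indep}
\mes\{\xi\in Q':\text{all clusters of the list are resonant}\}\leq(M^2\delta_j^{1/8})^g\mes Q'.
\end{equation}

At such a point each of the $2g$ blocks of $h_{j-1}$ has an eigenvalue in $[-2\delta_j,2\delta_j]$. Number the eigenvalues of each block increasingly and fix the numbers of these $2g$ eigenvalues. There are at most $M^{2g}$ choices. Let $\varphi_k(\xi)$ be the chosen eigenvalue for $X_k^*$ minus the chosen eigenvalue for $X_k$. It suffices to show that
\[
A=\{\xi\in Q':|\varphi_k(\xi)|\leq4\delta_j,\ k=1,\dots,g\}
\]
fills a proportion at most $\delta_j^{g/8}$ of $Q'$.

Let $\vartheta$ be the power of $2$ in $(\rho^{-3/4}/2,\rho^{-3/4}]$. Consider a dyadic cube $Q''\subset Q'$ with centre $\xi_0$ and side $a$, where $\vartheta a\geq\delta_j$. Define $\tilde\varphi_k(\xi_0+\tau)$ in the same way as $\varphi_k$, but from the blocks of $h_{j-1}(\xi_0)+Z_\tau$. By \eqref{lin} and the min--max principle, $|\varphi_k-\tilde\varphi_k|\leq C\vartheta a$ on $Q''$. Also $\tilde\varphi_k$ has Lipschitz constant $C\rho^{1/4}$. So the dyadic subcubes of $Q''$ of side $\vartheta a$ which meet $A$ are contained in
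\begin{equation}\label{sub}
\{\xi\in Q'':|\tilde\varphi_k(\xi)|\leq C\rho^{1/4}\vartheta a,\ k=1,\dots,g\}.
\end{equation}

Choose $y_k\in X_k^*-X_k$, and let $f_k$ be the normalized component of $y_k$ orthogonal to $W_k$. The vectors $f_k$ are orthonormal, since $f_k\in W_{k+1}$ for $k<g$. If $l\geq k$, then $f_l\perp W_k$, so $Z_{f_l}$ is a scalar on $X_k$ and on $X_k^*$. Hence
\[
\tilde\varphi_k(\xi+rf_l)=\tilde\varphi_k(\xi)+2r(f_l,y_k)\qquad(l\geq k,\ r\in\mathbb{R}).
\]
Here $(f_l,y_k)=0$ for $l>k$, and $(f_k,y_k)\geq c_0\ell^{-m}$. Integrating successively in the directions $f_g,f_{g-1},\dots,f_1$, we find that \eqref{sub} fills a proportion of $Q''$ not exceeding
\[
(C\rho^{1/4}\ell^m\vartheta)^g\leq\vartheta^{g/2}.
\]
The last inequality uses $\ell^m\leq R^{1/2}\leq\rho^{1/32}$.

Start with $Q'$ and apply this $i$ times, where $i$ is the largest integer with $\vartheta^ia_{j-1}\geq\delta_j$. Since $a_{j-1}\geq\delta_j^{1/2}/(2\rho)$, we have $\vartheta^i\leq4\rho^{7/4}\delta_j^{1/2}\leq\delta_j^{1/4}$. Thus $A$ fills a proportion at most $\vartheta^{ig/2}\leq\delta_j^{g/8}$, and \eqref{indep} is proved.

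\medskip
ESTIMATION 2. Suppose that the construction breaks down at stage $j$ on a cube containing $\xi$. Then $j\geq2$, some cluster $X^0$ of level $j$ is too large, and all clusters of lower levels obey their bounds. We extract from $X^0$ triangular lists of resonant clusters.

We use a recursive procedure $\Span(X)$. It enlarges a subspace $W$, common to all calls, until $X$ lies in one coset of $W$. If $X$ has level $1$, it does nothing. If $X$ has level $i\geq2$, then $X$ is a union of resonant clusters $X_1,X_2,\dots$ of level $i-1$. Number them so that each $X_k$, $k\geq2$, is reached from an earlier one by a shortest chain of level $i-1$ and of length at most $b_i$. We call this chain the \emph{link} to $X_k$. The procedure first calls $\Span(X_1)$. Then for $k=2,3,\dots$ it does the following.
\begin{enumerate}
\item[(a)] Call $\Span(X_k)$.
\item[(b)] If $X_1$ and $X_k$ now lie in the same coset of $W$, go to the next $k$. Otherwise \emph{record} the pair $(X_1,X_k)$, of level $i-1$, at the \emph{cost} $b_i$.
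\item[(c)] After recording, walk along the link towards $X_k$. Adjoin to $W$ each hop that is not already in $W$, and call $\Span$ for each cluster through which the link passes.
\end{enumerate}
Run $\Span(X^0)$ starting from $W=\{0\}$, and \emph{halt} the whole process as soon as the total cost is at least $m$. The process has four properties.

(i) \emph{At any moment the recorded clusters lie in at most $2J$ cosets of $W$.} By induction on the level, when a call is finished, its cluster and all pairs recorded during the call lie in one coset. There is at most one unfinished call of each level. The pairs recorded by an unfinished call and by its finished subcalls lie in the coset of its $X_1$ or in that of its current $X_k$.

(ii) \emph{The adjoined hops $v_1,v_2,\dots$ form a basis of $W$, and}
\begin{equation}\label{basis}
\prod_l(1+|v_l|)\leq\ell^m,\qquad\dim W\leq m .
\end{equation}
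Indeed, a link is walked only after a record that did not halt the process, and its length is at most the cost of that record. The second inequality follows from the first and \eqref{apart}. Consequently a coset of $W$ contains at most $(CR)^m\leq M$ points of $\Gamma$ in any ball of radius $R$.

(iii) \emph{The recorded pairs of each level, in the order of recording, form a triangular list.} Take for $W_k$ the value of $W$ when the $k$-th pair of that level is recorded. By \eqref{basis} and the definition of $c_0$, a vector of $\Gamma$ outside $W$ is at distance at least $c_0\ell^{-m}$ from $W$. While the link of this pair is being walked, only pairs of lower levels are recorded. When the walk is finished, both clusters of the pair lie in one coset.

(iv) \emph{Let $\alpha$ be a point of the first subcluster $X_1$ of $X^0$. All clusters and hops met by the process lie within $\Delta_j/2$ of $\alpha$.} To prove this, put $\Delta=\Delta_{j-1}$ and let $r$ be the length of the projection of $\xi+\alpha$ onto the current $W$. If $\gamma\in S_1\cap(\alpha+W)$, then by \eqref{sphere} the projection of $\xi+\gamma$ onto $W$ has length at most $r+1$. Hence $|\gamma-\alpha|\leq2r+1$.

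Consider the time during which the call $\Span(X^0)$ deals with $X_k$. The clusters $X_1,\dots,X_{k-1}$ lie in $\alpha+W$. Every cluster of level less than $j$ has diameter at most $\Delta$, and by \eqref{chain} every link has diameter at most $C\Delta$. The depth of the recursion is at most $J$. So everything met during this time lies within $2r+C\Delta$ of $\alpha$.

Now let a hop $v$ from $\gamma$ to $\gamma+v$ be adjoined. Both ends belong to $S_1$, so $|2(\xi+\gamma,v)+|v|^2|\leq1$. Since $1\leq|v|\leq\Delta$ and $|\gamma-\alpha|\leq2r+C\Delta$, we get $|(\xi+\alpha,v)|\leq C|v|(r+\Delta)$. The same bound then holds for $|(\xi+\alpha,v^\perp)|$, where $v^\perp$ is the component of $v$ orthogonal to $W$. The new value $r'$ of $r$ therefore satisfies
\begin{equation}\label{grow}
r'+\Delta\leq C(r+\Delta)\frac{|v|}{|v^\perp|}.
\end{equation}
The product of the numbers $|v_l^\perp|$ is the volume of a lattice parallelepiped, so it is at least $c_0$. Multiplying the at most $d$ inequalities \eqref{grow} and using \eqref{basis}, we get $r+\Delta\leq C\ell^m\Delta$ at all times. Since $\Delta_j=\ell^{2m}\Delta$, this proves (iv).

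If the process finished without halting, then by (ii) and (iv) the cluster $X^0$ would have diameter at most $\Delta_j$ and at most $M$ points. So the process halts. If $g_i$ is the number of recorded pairs of level $i$, then
\begin{equation}\label{cost}
m\leq\sum_ig_ib_{i+1}\leq2m .
\end{equation}

\medskip
ESTIMATION 3. We bound the measure of the part of $Q$ where the construction breaks down. Choose one point in each recorded cluster. The resulting lists of pairs of lattice points, one list for each level, will be called a \emph{certificate}.

By \eqref{cost} there are at most $C$ possibilities for the numbers $g_i$; fix one. To count the certificates that can arise, we choose in turn:
\begin{itemize}
\item the point $\alpha$, in at most $CN_n^d$ ways;
\item the basis of $W$, in at most $C\ell^{(d+1)m}$ ways, by \eqref{basis} and the convergence of $\sum_{v\in\Gamma}(1+|v|)^{-d-1}$;
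\item lattice points within $R$ of $\alpha$ representing the cosets in (i), in at most $CR^{2Jd}$ ways;
\item each point of the certificate, in at most $2JM$ ways.
\end{itemize}
By \eqref{par1} the number of certificates is at most $C\delta_n^{-9/8}\prod_i(2JM)^{2g_i}$.

Fix a certificate. If $g_i>0$, let $A_i$ be the set of points of $Q$ at which stage $i$ is carried out and the $i$-th list of the certificate marks a triangular list of resonant clusters of level $i$. If $g_i=0$, put $A_i=Q$. The set $A_i$ is a union of cubes of generation $i$. The clusters of level $i$ are constant on each cube of generation $i-1$, so by \eqref{indep} the set $A_i$ fills a proportion at most $(M^2\delta_i^{1/8})^{g_i}$ of every such cube. Hence
\[
\mes\bigcap_iA_i\leq\prod_i(M^2\delta_i^{1/8})^{g_i}.
\]
Every point that gives rise to the certificate belongs to this intersection.

By \eqref{par1}, $4J^2M^4\delta_i^{1/8}\leq\delta_i^{1/16}$. By \eqref{cost}, $\sum g_ib_i\geq m/2=128b_n$, so that $\prod_i\delta_i^{g_i/16}\leq\delta_n^8$. Summing over the certificates, we see that the construction breaks down on a subset of $Q$ of measure at most $C\delta_n^{8-9/8}\leq\delta_n^6$. Finally we sum over the $O(\delta_n^{-3})$ values of $z$, the $O(\rho^d)$ cubes $Q$, and $n\leq J$. The points of $U$ which are not regular have measure $O(\rho^d\delta_1^3)=O(\rho^{d-4})$.

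\medskip
ESTIMATION 4. Fix $1\leq n\leq J+1$ and $\omega\in\Theta$. Let $A$ be the set of those $r$ for which $\xi=r\omega\in U$ is regular, satisfies the first $n-1$ conditions \eqref{simple}, and violates the $n$-th. It is enough to prove that $\mes A\leq C\rho^{-3}$.

For $r\in A$ the matrix $H_{K_n'}$ has a unit eigenvector $\phi$ with eigenvalue $\nu$, where $|\nu-z_{n-1}|<\theta_n$. The eigenvalue equation and \eqref{sep} give $\|P_{K_0}\phi\|\leq C\rho^{-1/2}$. Since $D_\gamma(0)=|\gamma|^2$, it follows that $(H(0)\phi,\phi)\geq\ell^2/2$. On the other hand, by Lemma 3 the vector $\psi=u_{n-1}/\|u_{n-1}\|$ equals $e_0+O(\rho^{-1/2})$, and it is supported in $|\gamma|\leq\rho^{1/4}$. Hence $(H(0)\psi,\psi)\leq C$.

Consider the Hermitian matrix
\[
T(r)=H_{K_n'}(r\omega)\otimes I-I\otimes H_{K_{n-1}}(r\omega)=T_0+rT_1 ,
\]
of size $N\leq|K_n||K_{n-1}|$. For $r\in A$ it has the unit eigenvector $\chi=\phi\otimes\psi$ with eigenvalue $\nu-z_{n-1}$, and
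\[
r(T_1\chi,\chi)=\nu-z_{n-1}-(H(0)\phi,\phi)+(H(0)\psi,\psi)\leq-1 .
\]
By Rellich's theorem \cite[Ch.~II]{Ka}, the eigenvalues $\nu_1(r),\dots,\nu_N(r)$ of $T(r)$ and an orthonormal basis of eigenvectors can be chosen analytic in $r\in\mathbb{R}$. Except at the countably many crossings of distinct branches, $\nu_i'(r)=(T_1\chi,\chi)$ for every unit eigenvector $\chi$ with eigenvalue $\nu_i(r)$. So for almost every $r\in A$ some branch satisfies $|\nu_i(r)|<\theta_n$ and $|\nu_i'(r)|\geq1/(2\rho)$.

For all but finitely many $y$, the function $\det(T(r)-y)=\prod_i(\nu_i(r)-y)$ is a nonzero polynomial in $r$ of degree at most $N$. Thus all the branches together take the value $y$ at most $N$ times. Therefore
\[
\mes A\leq2\rho\sum_i\int_{|\nu_i|<\theta_n}|\nu_i'(r)|\,dr\leq4\rho\,\theta_nN\leq C\rho^{-3},
\]
by \eqref{par2}.

\medskip
ESTIMATION 5. We prove Theorem 4(b). Put $\Lambda_0(\xi)=|\xi|^2+z_0(\xi)$. Near each point of $B$ the simple eigenvalue $\Lambda$ continues analytically. The continuation agrees with $\Lambda$ at nearby points of $B$, because two orthogonal eigenvectors cannot both be close to $e_0$. Its gradient is
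\[
\nabla\Lambda=2\xi+2\|u\|^{-2}\sum_\gamma\gamma|u(\gamma)|^2 ,
\]
and the same formula with $u_0$ gives $\nabla\Lambda_0$. The eigenvalue equation implies $\sum|\xi+\gamma|^2|u(\gamma)|^2\leq C\rho^2$, so $\|Z_\tau u\|\leq C\rho|\tau|$. From \eqref{close}, \eqref{par2} and \eqref{z0} we obtain on $B$
\begin{equation}\label{grad}
\Lambda=\Lambda_0+O(\rho^{-8}),\quad\nabla\Lambda=\nabla\Lambda_0+O(\rho^{-3}),\quad\nabla\Lambda_0=2\xi+O(\rho^{-1}).
\end{equation}
In particular $\nabla\Lambda\neq0$, which proves the first assertion.

For $\omega\in\Theta$ let $B_\omega=\{r:r\omega\in B\}$ and $\beta(\omega)=\mes([\rho/2,2\rho]\setminus B_\omega)$. The function $r\mapsto\Lambda(r\omega)$ is injective on $B_\omega$. Indeed, suppose that it takes the same value at $r$ and $\tilde r$, with eigenvectors $u$ and $\tilde u$. Subtracting the two eigenvalue equations gives
\[
(r-\tilde r)\bigl[(r+\tilde r)(u,\tilde u)+(Z_\omega u,\tilde u-e_0)\bigr]=0 .
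\]
The bracket equals $r+\tilde r+O(\rho^{1/2})$, so $r=\tilde r$.

By \eqref{grad} and injectivity, the image of $B_\omega$ has measure at least
\[
\Lambda_0(2\rho\omega)-\Lambda_0(\rho\omega/2)-C\rho\beta(\omega)-C\rho^{-2}.
\]
The image lies in the interval $[\Lambda_0(\rho\omega/2)-\rho^{-2},\Lambda_0(2\rho\omega)+\rho^{-2}]$, which contains $[\rho^2,2\rho^2]$. So the part of $[\rho^2,2\rho^2]$ that it misses has measure at most $C\rho\beta(\omega)+C\rho^{-2}$.

Let $\zeta(\lambda)$ be the measure of the set of $\omega\in\Theta$ whose ray does not meet $I_\lambda'$. By Theorem 4(a), $\int_\Theta\beta\,d\omega\leq C\rho^{-3}$. Fubini's theorem gives
\[
\int_{\rho^2}^{2\rho^2}\zeta(\lambda)\,d\lambda\leq C\rho^{-2}.
\]
Hence $\mathcal{E}_\rho=\{\lambda\in[\rho^2,2\rho^2]:\zeta(\lambda)>\rho^{-1/4}\}$ has measure at most $C\rho^{-7/4}$.

On $I_\lambda'$ we have $|\xi|^2\geq\lambda-1$, so radial projection onto the sphere $|\xi|^2=\lambda-1$ does not increase the measure of $I_\lambda'$. Therefore \eqref{area2} holds whenever $\zeta(\lambda)=O(\rho^{-1/4})$, and in particular for $\lambda\notin\mathcal{E}_\rho$.

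\medskip
ESTIMATION 6. We prove Theorem 4(c), using the transversality of translated surfaces as in \cite{V1,P}. Now $d\geq3$, $J=0$, $K_1$ is the ball of radius $\rho^2$, and there is only one condition \eqref{simple}. Write $\theta=\theta_1\leq\rho^{-2d-4}$ and fix $\lambda\in[\rho^2,2\rho^2]$. For a unit vector $\omega$ within $2\rho^{-2}$ of $\Theta$, let $\xi(\omega)\in U^*$ be the point of its ray at which $\Lambda_0=\lambda$. Call $\omega\in\Theta$ \emph{bad} if $\dist(z_0,\spec H_{K_1'})<2\theta$ at $\xi(\omega)$.

If $\omega\in\Theta$ is not bad, then \eqref{simple} holds on the radial segment $|\xi-\xi(\omega)|\leq\theta\rho^{-3}$, which therefore lies in $B$. On this segment $\Lambda$ is continuous and $\Lambda=\Lambda_0+O(\theta^2)$, so $\Lambda-\lambda$ changes sign. It thus suffices to show that the bad directions have measure $O(\rho^{-1/4})$.

Let $\omega$ be bad and $\xi=\xi(\omega)$. Let $z$ be an eigenvalue of $H_{K_1'}$ with $|z-z_0|<2\theta$. Use \eqref{schur} with $K=K_1'$ and $S=\{\gamma\in K:|D_\gamma|\leq C_1\}$, where $C_1$ is a large constant. By \eqref{q} and the Neumann series, $G$ exists and the row and column sums of $|Y(\gamma,\gamma')|(1+|\gamma-\gamma'|)^p$ are bounded. The matrix $h$ has a nontrivial kernel in $l_2(S)$.

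Split $S$ into components by joining points at distance at most $\ell$. The part of $h$ connecting different components has norm $O(\ell^{-p})$. So some component $X$ carries a unit vector $\phi$ with $\|h\phi\|\leq C\ell^{-p}$. The part of $(P_S+Y)\phi$ outside $X+K_0$ also has norm $O(\ell^{-p})$. Moreover $X+K_0\subset K_1'$, because $\ell<|\gamma|\leq5\rho$ on $S$. By \eqref{lift} we conclude that
\begin{equation}\label{local}
\dist\bigl(\lambda,\spec(|\xi|^2+H_{K^*}(\xi))\bigr)\leq3\theta\quad\text{whenever }X+K_0\subset K^*\subset K_1'.
\end{equation}

Fix $\alpha\in X$ and start with $W=\{0\}$. As long as $X\not\subset\alpha+W$, adjoin to $W$ a step of length at most $\ell$ from $X\cap(\alpha+W)$ to a point of $X$ outside $\alpha+W$. The computation leading to \eqref{grow} applies with $\Delta=\ell$ and with $2C_1$ in place of $1$ in \eqref{sphere}. It shows that $X+K_0$ lies within $C\ell^{d+1}\leq C\rho^{1/3}$ of $\alpha$.

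Put $y=\min(|\alpha|,|2\xi+\alpha|)$. If $y<\rho^{-1/2}$, then $|\alpha|=2\sqrt\lambda+O(1)$ and $\omega$ lies within $C\rho^{-3/2}$ of $-\alpha/|\alpha|$. There are $O(\rho^{d-1})$ such $\alpha$, so these directions have measure $O(\rho^{-(d-1)/2})$. We may therefore assume $y\geq\rho^{-1/2}$. Since $|\xi+\alpha|=|\xi|+O(\rho^{-1})$, the component of $\xi+\alpha$ orthogonal to $\xi$ has length at least $y/2$. Let $f$ be its direction. There are two cases.

If $y\leq\rho^{3/8}$, then $\xi+\alpha$ lies well inside $U^*$, because $U=-U$ and $d\geq3$. By \eqref{sep}, $X=\{\alpha\}$. Take $K^*=\alpha+K_0$. The eigenvalue in \eqref{local} is $\Lambda_0(\xi+\alpha)$, and its gradient is $2(\xi+\alpha)+O(\rho^{-1})$.

If $y>\rho^{3/8}$, take for $K^*$ the lattice ball of radius $C\rho^{1/3}$ about $\alpha$. By the min--max principle, each of the $O(\rho^{d/3})$ ordered eigenvalues of $|\xi|^2+H_{K^*}(\xi)$ differs from $|\xi+\alpha|^2$ by a function with Lipschitz constant $O(\rho^{1/3})$.

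In both cases the eigenvalue in \eqref{local} is locally $|\xi+\alpha|^2$ plus a function with Lipschitz constant $o(y)$. By \eqref{z0}, the derivative of $\xi(\omega)$ along a unit tangent vector $f'$ is $|\xi|f'+O(\rho^{-1})$. Hence, on a cap of radius $\rho^{-2}$ containing $\omega$, this eigenvalue increases at a rate at least $c\rho y\geq1$ along the arcs cut out by the planes parallel to $\omega$ and $f$. So it lies within $3\theta$ of $\lambda$ on a proportion $O(\theta\rho^2)$ of the cap.

Cover the sphere by such caps with bounded overlap, and sum over the two cases, the $O(\rho^d)$ points $\alpha$ and the eigenvalues. The remaining bad directions have measure $O(\theta\rho^{2+4d/3})=O(\rho^{-2})$. This completes the proof of Theorem 4.

\begin{thebibliography}{99}
\bibitem{BLM} D. Bambusi, B. Langella, R. Montalto, Spectral asymptotics of all the eigenvalues of Schr\"odinger operators on flat tori, arXiv:2007.07865.
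\bibitem{BM} M. Berti, A. Maspero, Long time dynamics of Schr\"odinger and wave equations on flat tori, arXiv:1811.06714.
\bibitem{B} J. Bourgain, Quasi-periodic solutions of Hamiltonian perturbations of 2D linear Schr\"odinger equations, Ann. of Math. 148 (1998).
\bibitem{FKT} J. Feldman, H. Kn\"orrer, E. Trubowitz, The perturbatively stable spectrum of a periodic Schr\"odinger operator, Invent. Math. 100 (1990).
\bibitem{FS} J. Fr\"ohlich, T. Spencer, Absence of diffusion in the Anderson tight binding model for large disorder or low energy, Comm. Math. Phys. 88 (1983).
\bibitem{I} J. Z. Imbrie, Multi-scale Jacobi method for Anderson localization, Comm. Math. Phys. 341 (2016).
\bibitem{IM} J. Z. Imbrie, R. Mavi, Level spacing for non-monotone Anderson models, J. Stat. Phys. 162 (2016).
\bibitem{K} Yu. E. Karpeshina, Perturbation Theory for the Schr\"odinger Operator with a Periodic Potential, Lecture Notes in Math. 1663, Springer, 1997.
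\bibitem{KPS} Yu. Karpeshina, L. Parnovski, R. Shterenberg, Bethe--Sommerfeld conjecture and absolutely continuous spectrum of multi-dimensional quasi-periodic Schr\"odinger operators, arXiv:2010.05881.
\bibitem{Ka} T. Kato, Perturbation Theory for Linear Operators, Springer, 1966.
\bibitem{N} N. N. Nekhoroshev, An exponential estimate of the time of stability of nearly-integrable Hamiltonian systems, Russian Math. Surveys 32 (1977).
\bibitem{P} L. Parnovski, Bethe--Sommerfeld conjecture, Ann. Henri Poincar\'e 9 (2008); arXiv:0801.3096.
\bibitem{V1} O. A. Veliev, Asymptotic analysis of the periodic Schr\"odinger operator, arXiv:math-ph/0503034.
\bibitem{V2} O. A. Veliev, Perturbation theory for the periodic multidimensional Schr\"odinger operator and the Bethe--Sommerfeld conjecture, arXiv:math-ph/0610057.
\end{thebibliography}

\end{document}
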